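\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GW}{\textnormal{GW}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[Rational curves with many general multiple points]
{Counting rational curves with many multiple points in general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14N35, 14N10, 14H50, 14J26}
\keywords{Enumerative geometry, Gromov--Witten invariants, blow-ups of the plane, nodal curves}

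\begin{abstract}
We prove that a genus zero Gromov--Witten invariant of the plane blown up at
general points counts curves, each exactly once, when the class has many small
multiplicities and no large gap between its multiplicities. G\"ottsche and
Pandharipande proved this when there is a point condition or a multiplicity
equal to one or two. Our theorem covers a proportion tending to one of the
remaining classes, though not all of them, and shows that the curves counted
are nodal. The method is to let the blown up points move and to differentiate
the curve in the resulting family.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Counting plane curves with assigned multiple points is a classical problem.
For rational curves it takes the following form.

\begin{que}\label{qu_count}
How many rational curves of degree $d$ in $\PP^2_{\CC}$ have multiplicities
$a_1,\dots,a_r$ at $r$ general points, and pass through $n=3d-1-\sum a_i$
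further general points?
\end{que}

For $r=0$ the answer is Kontsevich's recursion \cite{KM}. For arbitrary $r$,
G\"ottsche and Pandharipande \cite{GP} blow up the points and consider the
class
\[
\beta\,=\,(d;a_1,\dots,a_r)\,=\,dL-a_1E_1-\dots-a_rE_r .
\]
They compute its genus zero Gromov--Witten invariant $\GW_\beta$ by the WDVV
equation. They also show that $\GW_\beta$ is a sum of positive weights over
the curves in Question \ref{qu_count}. When $n=0$, the weight of a curve is
one exactly when its normalization is immersed in the blow-up. This leaves the
following question.

\begin{que}\label{qu_enum}
Is every weight equal to one? In other words, is $\GW_\beta$ the answer to
Question \ref{qu_count}?
\end{que}

By \cite[Theorem 4.1]{GP}, which uses an immersion lemma of Koll\'ar, the
answer is yes if $n>0$ or if some $a_i$ is $1$ or $2$. With the help of
Cremona transformations this settles the cases $r\le 8$ and $d\le 10$. Later
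work includes Vakil's counts in higher genus on rational surfaces
\cite{Vakil} and Parker's tropical recursion for all blow-ups \cite{Parker}.
The analogue of Question \ref{qu_enum} for the primitive class on a K3 surface
is a theorem of Chen \cite{Chen}. For $r\geq 10$, $n=0$ and all $a_i\ge 3$, we
know of no earlier result beyond what Cremona transformations give.

Our main result concerns this case.

\begin{mthm}\label{main}
Let $1\le a_1\le\dots\le a_r$ satisfy $\sum a_i=3d-1$, and put
$\sigma_j=a_1+\dots+a_j$. Suppose there is an index $k$ such that, with
$m=a_k$,
\begin{enumerate}[\upshape(i)]
\item $k\ge 10^4m^5$;
\item $\sigma_j\ge 2a_{j+1}+140m^4$ for every $j\ge k$ with
$\sigma_j\le 2d+140m^4$.
\end{enumerate}
Then, for general points $q_1,\dots,q_r$, the invariant $\GW_\beta$ equals the
number of irreducible rational curves of degree $d$ with multiplicity $a_i$ at
$q_i$. Each of these curves has an ordinary $a_i$-fold point at $q_i$, and its
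other singularities are ordinary nodes.
\end{mthm}

Condition (i) forces $\sigma_r>2d+140m^4$, so (ii) only involves $j<r$. Given
(i), condition (ii) holds if $3a_{j+1}\le\sigma_j$ for $k\le j<r$. Thus the
multiplicities may grow geometrically once there are enough small ones.

\begin{cor}\label{cor}
Consider the classes with $a_i\geq 1$ and $\sum a_i=3d-1$, and fix
$\mu\geq 3$. The conclusion of the Main Theorem holds
\begin{enumerate}[\upshape(a)]
\item for every class with all $a_i\le\mu$ and $d\ge 10^4\mu^6$;
\item for a proportion tending to $1$, as $d\to\infty$, of the classes with
all $a_i\ge\mu$, counted as partitions of $3d-1$.
\end{enumerate}
\end{cor}

For $\mu=3$, part (b) says that Question \ref{qu_enum} has a positive answer
for almost all the classes not covered by \cite[Theorem 4.1]{GP}. We do not
answer the question in full. Classes with few points and large
multiplicities, and classes that violate (ii), remain open. We have not tried
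to optimize the constants.

Let us indicate where the ingredients come from. Differentiating a curve with
respect to a moving multiple point is the method of Ein and Lazarsfeld
\cite{EL} and of Xu \cite{Xu}, and the criterion of \cite{GP} is also an
argument about first derivatives. Here we move many points at once and use
higher derivatives. Two general devices enter as well. One is an algebraic
form of conditioning to obtain independence, as in \cite{RT}. The other is the
counting argument behind Neumann's lemma on cosets \cite{Neu}. Everything we
need from them is proved below.

\section{The idea of the proof}

This section is a sketch, and nothing later depends on it. Suppose that all
but a few of the $a_i$ equal $3$, and that the curve has a cusp for every
position of the points $q_i$.

Move one triple point and keep the others fixed. The normal velocity of the
curve is then a rational function on $\PP^1$ whose poles are the three
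preimages of that point. Its degree stays small however large $d$ is. The cusp
forces a linear relation among its three residues.

Differentiate this relation by moving a second triple point. The result is an
identity with poles where a preimage of the first point meets a preimage of
the second. With many points available, we can find two whose preimages vary
independently, so such a collision can be arranged. Its pole must be cancelled
by a second collision. Hence preimages of the same point come in pairs that
lie on a fixed curve $\Gamma\subset\PP^1\times\PP^1$ of small degree.

Differentiate once more. The equation of $\Gamma$ shows that the velocities of
the preimages are the values of a single vector field on $\PP^1$ of small
degree. Use this vector field to correct the velocity of the map. We get a
nonzero section of the pull-back of $T\PP^2$ with about $3d$ zeros and few
poles. This is impossible, since line subbundles of the pull-back have degree
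at most $2d$.

\section{Differentiating the curve in a family of blow-ups}\label{sec_main}

\subsection{The family}

Let $\KK$ be an algebraic closure of $\CC(x_1,y_1,\dots,x_r,y_r)$, and let $X$
be the blow-up of $\PP^2_\KK$ at the points $q_i=(x_i,y_i)$. This is the
geometric generic fiber of the family of all blow-ups. Throughout this
section, $\beta$ satisfies the hypotheses of the Main Theorem, and
$f:\PP^1\to X$ is a map of class $\beta$ that is birational onto its image.

Put $S_i=f^*E_i$, a divisor of degree $a_i$. A point of $S_i$ is called
\emph{simple} if it has multiplicity one. Let $Z$ be the ramification divisor
of $f$. After a complex linear change of the affine coordinates $(x,y)$, no
branch of the plane curve at any $q_i$ is vertical. Choose the coordinate $t$
on $\PP^1$ so that $\infty$ avoids $Z$, the $S_i$, and the preimages of the
line at infinity and of the singular points of $f(\PP^1)$. We regard $x$ and
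$y$ also as elements of $\KK(t)$, and a prime denotes $d/dt$. The degree of a
rational function is its number of poles.

The derivations $\p/\p x_i$ and $\p/\p y_i$ extend to $\KK(t)$, with $t$
constant. They commute with each other and with $d/dt$. They preserve
regularity at any point, and raise the order of a pole by at most one. Let
$W_i$ be the $\KK$-span of $\p/\p x_i$ and $\p/\p y_i$. We write $\p_w$ for
the derivation $w$, and for $w\in W_i$ we put $w_x=\p_wx_i$ and
$w_y=\p_wy_i$.

At a point of $f(\PP^1)$ we use \emph{standard coordinates}
$(\varepsilon,\zeta)$. On $E_i$ these are
\[
\varepsilon=x-x_i,\qquad \zeta=(y-y_i)/(x-x_i),
\]
and elsewhere they come from one of the three usual charts of $\PP^2$. At a
point off $E_i$, they are rational functions of $x$ and $y$ whose coefficients
are killed by $W_i$. For a point $P$ off $E_i$ and $w\in W_i$, let $\p_wP$ be
the tangent vector obtained by applying $\p_w$ to the standard coordinates of
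$P$. If $P\in E_j$, then $\p_wP$ is tangent to $E_j$.

The bundle $f^*K_X$ has degree $-1$. So it has a rational section
$\theta=h\,dx\wedge dy$ with no zeros, whose only pole is a simple pole at
$\infty$. Define the \emph{velocity} and the \emph{normal velocity} by
\[
V_w=(\p_wx)\frac{\p}{\p x}+(\p_wy)\frac{\p}{\p y},\qquad
N_w=\theta(f',V_w)=h\,(x'\p_wy-y'\p_wx).
\]

\begin{lem}\label{basic}
Let $w\in W_i$.
\begin{enumerate}[\upshape(a)]
\item $V_w$ is a regular section of $f^*T\PP^2$ and of $f^*TX(S_i)$, and $N_w$
is a section of $\OO(S_i-Z-\infty)$.
\item If $p\notin S_i$ is a finite point and $P=f(p)$, then
\[
V_w(p)+(\p_wp)f'(p)=\p_wP,\qquad N_w(p)=\theta(f'(p),\p_wP).
\]
\item If $p\in S_i$ is simple, put $\nu_p(w)=w_y-\zeta(p)w_x$. Then
$V_w-\nu_p(w)\varepsilon^{-1}\p/\p\zeta$ is regular at $p$. In particular, the
linear form $w\mapsto\Res_pN_w$ is a nonzero multiple of $\nu_p$.
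\item If $p$ has multiplicity $e$ in $S_j$, where $j\ne i$, then $N_w$
vanishes at $p$ to order at least $e-1$.
\item $N_w\neq0$ for some $w\in W_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Off $S_i$, the components of $V_w$ in standard coordinates are
$\p_w(\varepsilon\circ f)$ and $\p_w(\zeta\circ f)$, which are regular. At a
point of $S_i$, differentiating $y=y_i+\varepsilon\zeta$ gives
\[
d\varepsilon(V_w)=\p_wx,\qquad
d\zeta(V_w)=(w_y-\zeta w_x)/\varepsilon+\p_w(\zeta\circ f).
\]
This proves (a) and (c), since $f'$ vanishes along $Z+2\infty$. Part (b) is
the chain rule. In (d), both $(\varepsilon\circ f)'$ and
$\p_w(\varepsilon\circ f)$ vanish to order at least $e-1$.

For (e), let $F(x,y)$ be the equation of the plane curve, scaled so that one
coefficient is $1$. If $N_w=0$, then $\p_wF$ vanishes on the curve. It is
therefore a scalar multiple of $F$, and the scaling makes it zero. If this
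holds for all $w\in W_i$, we may differentiate $F(x_i,y_i)=0$ repeatedly. Then
all partial derivatives of $F$ vanish at $q_i$, which is absurd.
\end{proof}

Apply (a), (d) and (e) with $i=1$. We find that $\deg Z\le m-1$, and that at
most $m$ of the divisors $S_j$ are nonreduced.

We also need a tangential velocity. The subbundle
$T\PP^1(Z)\subset f^*TX$ has degree $2+\deg Z$, and the quotient has degree
$-1-\deg Z$. Hence the extension splits. A splitting gives a rational section
$\pi$ of $f^*\Omega_X$ with $\pi(f')=1$, whose poles are bounded by
$Z+2\infty$. Put $T_w=-\pi(V_w)$. For $w\in W_i$, the poles of $T_w$ are
bounded by $S_i+Z+2\infty$.

For a simple point $p\in S_j$, let $e_p$ be the vector tangent to $E_j$ at
$f(p)$ with $\theta(f'(p),e_p)=1$, and put $u_p=\pi(e_p)$. Applying $\pi$ to
parts (b) and (c) of Lemma \ref{basic} gives
\begin{align}
&\p_wp=T_w(p)+u_pN_w(p) &&\text{for } w\in W_i,\ i\ne j,\label{move}\\
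&T_w+u_pN_w\ \text{ is regular at } p &&\text{for } w\in W_j.\label{own}
\end{align}

\subsection{Independence of the normal velocities}

The Main Theorem will follow from the next statement.

\begin{thm}\label{indep}
Let $c_1,\dots,c_b\in\KK$ be distinct, where $1\le b\le 3$, and let
$\lambda_1,\dots,\lambda_b\in\KK$ be nonzero. Then there are an index $i$ and
an element $w\in W_i$ such that $S_i$ contains no $c_\alpha$ and
$\sum_\alpha\lambda_\alpha N_w(c_\alpha)\neq0$.
\end{thm}

For the rest of this section, suppose that the theorem fails. Put
\[
g=\sum_\alpha\frac{\lambda_\alpha}{t-c_\alpha},\qquad M_w=gN_w .
\]
Call an index $i$ \emph{good} if $i\le k$, the divisor $S_i$ is reduced, and
$S_i$ contains no zero or pole of $g$. The set $\GG$ of good indices has at
least $k-m-5\ge 9000m^5$ elements. The function $M_w$ vanishes to order two at
$\infty$. The residue theorem and our assumption therefore give
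\begin{equation}\label{first}
\sum_{p\in S_i}\Res_pM_w=0\qquad\text{for } i\in\GG,\ w\in W_i .
\end{equation}

Fix a good index $\ell$ and put $v=\p/\p y_\ell$. Then $N_v\ne0$ by Lemma
\ref{basic}(c), and $N_v$ has at most $m$ zeros. We deduce two propositions
from \eqref{first}, and then reach a contradiction.

\begin{prp}\label{twins}
There is an irreducible curve $\Gamma\subset\PP^1\times\PP^1$ of bidegree at
most $(m^2,m^2)$, neither a fiber nor the diagonal, with the following
property. For at least $100m^4$ good indices $i$, the curve $\Gamma$ contains
a pair $(p_1,p_2)$ of distinct points of $S_i$.
\end{prp}

\begin{prp}\label{interp}
There is a function $U\in\KK(t)$ of degree at most $32m^4$ such that
$u_p=U(p)$ for all but at most $16m^4$ of the points
$p\in\bigcup_{i\in\GG}S_i$.
\end{prp}

\subsection{Construction of the curve $\Gamma$}

We begin by differentiating \eqref{first}.

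\begin{lem}\label{second}
There is an effective divisor $B$ of degree at most $2m+4$, disjoint from the
good $S_i$, with the following property. For $i\in\GG$ and $w\in W_i$ there
are functions $A_w\in\KK(t)$, linear in $w$, such that:
\begin{enumerate}[\upshape(a)]
\item the poles of $M_w$ and $A_w$ are bounded by $S_i+B$;
\item for $p\in S_i$, the map $w\mapsto(\Res_pM_w,\Res_pA_w)$ is an
isomorphism $W_i\to\KK^2$;
\item if $i\neq j$ are good, $w\in W_i$ and $\tilde w\in W_j$, then
\[
\sum_{p\in S_i}\Res_p\,(M_wA_{\tilde w}-A_wM_{\tilde w})=0 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma$ be the reduced divisor formed by $\infty$, the points of $Z$, and
the zeros and poles of $g$. Put $B=Z+\Sigma$ and $H=gh$. Then
$\deg B\le 2\deg Z+6\le 2m+4$.

For $p\in\PP^1$, take standard coordinates at $f(p)$ and write
\[
d\varepsilon\wedge d\zeta=J_p\,dx\wedge dy,\qquad H=H_p\cdot(J_p\circ f).
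\]
Here $J_p$ is a rational function on $X$, and $H_p$ is a unit at $p$ unless
$p\in\Sigma$. We look for a rational section $\gamma$ of $f^*\Omega_X$ such
that $\gamma(f')=H'/H$ and, for every $p$, the section
\[
\gamma_p:=\gamma-f^*(dJ_p/J_p)
\]
has a pole at $p$ bounded by $B$. The first condition says that
$\gamma_p(f')=H_p'/H_p$. The form $dH_p/H_p$ has a pole at $p$ bounded by
$\Sigma$, and $df$ vanishes exactly along $Z$. So solutions exist locally.
They form a torsor under $\mathcal{C}(B)$, where
$\mathcal{C}=\ker(f^*\Omega_X\to\Omega_{\PP^1})$ is a line bundle of degree
$1+\deg Z$. As $H^1(\mathcal{C}(B))=0$, a global solution $\gamma$ exists.

Define $A_w=\p_wH/H-\gamma(V_w)$ for $w\in W_i$. If $p\notin S_i$, then $\p_w$
kills the coefficients of $J_p$. Hence $A_w=\p_wH_p/H_p-\gamma_p(V_w)$, and
its pole at $p$ is bounded by $B$. If $p\in S_i$, then $J_p=1/(x-x_i)$, and
\[
A_w=\p_wH_p/H_p+w_x/\varepsilon-\gamma_p(V_w).
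\]
Here $H_p$ is a unit and $\gamma_p$ is regular. By Lemma \ref{basic}(c), the
pole at $p$ is at most simple, and $\Res_pA_w$ is the sum of
$w_x/\varepsilon'(p)$ and a multiple of $\nu_p(w)$. Since $\Res_pM_w$ is a
nonzero multiple of $\nu_p(w)$, we get (a) and (b).

In (c) we may take $w$ and $\tilde w$ to be coordinate derivations. The form
$\omega=H\,dx\wedge dy$ satisfies $d\omega=(dH/H-\gamma)\wedge\omega$.
Evaluate this on the commuting derivations $d/dt$, $\p_w$, $\p_{\tilde w}$.
Since $\gamma(f')=H'/H$, the result is
\[
\big(H(\p_wx\,\p_{\tilde w}y-\p_wy\,\p_{\tilde w}x)\big)'
-\p_wM_{\tilde w}+\p_{\tilde w}M_w=M_wA_{\tilde w}-A_wM_{\tilde w}.
\]
Now sum the residues over $S_i$. The first term has no residues, and the
second is regular on $S_i$. Partial fractions show that
$\Res_p\p_{\tilde w}M_w=\p_{\tilde w}\Res_pM_w$, so the third term contributes
zero by \eqref{first}.
\end{proof}

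For good $i$, let $\Phi_i(t)$ be the $2\times2$ matrix with rows $(M_w,A_w)$,
for $w=\p/\p x_i$ and $w=\p/\p y_i$. By the lemma,
\[
\Phi_i(t)=\sum_{p\in S_i}\frac{R_p}{t-p}+\Psi_i(t),
\]
where each $R_p$ is invertible and $\Psi_i$ has entries in $H^0(\OO(B))$. Put
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Part (c) of
the lemma becomes
\begin{equation}\label{cauchy}
\sum_{p\in S_i}\sum_{s\in S_j}\frac{R_pJR_s^{\top}}{p-s}
=-\sum_{p\in S_i}R_pJ\,\Psi_j(p)^{\top}\qquad(i\ne j\text{ good}).
\end{equation}

Let $K_0\subset\KK$ be the algebraic closure of the field generated over $\CC$
by the finite points of $B$. Its transcendence degree is at most $m+4$. Fix a
basis of $H^0(\OO(B))$ defined over $K_0$. Let $D_i$ be the list formed by the
points $p\in S_i$, the entries of the $R_p$, and the coordinates of the
entries of $\Psi_i$. It has at most $m+4m+4(2m+5)\le33m$ terms.

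The next lemma shows that a small field contains few of the $S_i$.

\begin{lem}\label{rational}
Let $K\subset\KK$ be a subfield of transcendence degree $\kappa$ over $\CC$.
Then $S_i\subset K$ for at most $(\kappa+1)(m+1)+1$ good indices $i$.
\end{lem}

\begin{proof}
We may assume there is a set $I$ of $\kappa+1$ such indices. The elements of
$\bigoplus_{i\in I}W_i$ that kill $K$ form a subspace of dimension at least
$2|I|-\kappa>|I|$. This subspace therefore projects onto some $W_{i_0}$.
Choose $w,\tilde w$ in it that project to a basis of $W_{i_0}$.

Let $j$ be good, with $p\in S_j\subset K$. Differentiating $x(p)=x_j$ and
$y(p)=y_j$ shows that $V_w(p)=(\p_wx_j,\p_wy_j)$ in $T\PP^2$, and likewise for
$\tilde w$. Hence $\p_wx\,\p_{\tilde w}y-\p_wy\,\p_{\tilde w}x$ is nonzero at
$p$ if $j=i_0$, and has a double zero at $p$ if $j\notin I$. The function $h$
has a simple pole at $p$. So $\theta(V_w,V_{\tilde w})$ is a nonzero function
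that vanishes at $p$ whenever $j\notin I$. Its poles are bounded by
$\infty+\sum_{i\in I}S_i$, so it has at most $(\kappa+1)m+1$ zeros.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twins}]
\emph{Step 1: making the data independent.}
We construct an algebraically closed field $K$ with
$K_0\subset K\subset\KK$, starting from $K=K_0$. As long as
$\trdeg_\CC K\le2183m^2$, Lemma \ref{rational} shows that at most $4400m^3$
good indices $i$ have $S_i\subset K$. We can thus pick a good $j$ with
$S_j\not\subset K$.

Suppose that $K(D_i)$ and $K(D_j)$ are algebraically dependent over $K$ for at
least half of the $i\in\GG$. Then replace $K$ by the algebraic closure of
$K(D_j)$, and repeat. Each replacement lowers
\[
\sum_{i\in\GG}\trdeg_KK(D_i)
\]
by at least $|\GG|/2$, and this sum starts at no more than $33m|\GG|$. So
there are at most $66m$ replacements, and throughout
$\trdeg_\CC K\le m+4+66m\cdot33m\le2183m^2$.

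When the process stops, we have $K$ and $j$ with $S_j\not\subset K$. Moreover,
at least $|\GG|/2-4400m^3\ge100m^5$ good indices $i$ satisfy
\begin{equation}\label{free}
S_i\not\subset K,\qquad K(D_i)\text{ and }K(D_j)\text{ are algebraically
independent over }K.
\end{equation}
Such an $i$ is different from $j$.

Choose $s_0\in S_j\setminus K$. Let $C$ be the set of elements of
$S_j\setminus K$ that are algebraic over $K(s_0)$. Choose $s\in C$ with
$[K(C):K(s)]$ maximal. Then
\begin{equation}\label{degrees}
[K(s,\tilde s):K(\tilde s)]\le[K(s,\tilde s):K(s)]
\qquad\text{for all }\tilde s\in C .
\end{equation}

\emph{Step 2: collisions come in pairs.}
Fix $i$ satisfying \eqref{free}, and fix $p\in S_i\setminus K$. Since $K$ is
algebraically closed, $\mathcal{R}=K(D_i)\otimes_KK(D_j)$ is a subring of
$\KK$. The right side of \eqref{cauchy} has entries in $\mathcal{R}$.

Let $\iota$ and $\iota'$ be $K$-embeddings of $K(D_i)$ and $K(D_j)$ in a
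common field, with $\iota(p)=\iota'(s)$. We claim that
\begin{equation}\label{collide}
\iota(\tilde p)=\iota'(\tilde s)\quad\text{for some }
\tilde p\in S_i\setminus\{p\}\text{ and }\tilde s\in S_j\setminus\{s\}.
\end{equation}
Let $\mathfrak{p}$ be the kernel of $\iota\otimes\iota'$ on $\mathcal{R}$. If
the claim fails, then $p-s$ is the only denominator in \eqref{cauchy} that
lies in $\mathfrak{p}$. Hence $R_pJR_s^\top/(p-s)$ has entries in
$\mathcal{R}_{\mathfrak{p}}$. But $R_pJR_s^\top$ is invertible over
$\mathcal{R}$. So $p-s$ is a unit of $\mathcal{R}_{\mathfrak{p}}$, a
contradiction.

\emph{Step 3: bounding the degree.}
Let $\tau$ be a variable and $F=\overline{K(\tau)}$. Choose algebraically
closed extensions $F_1$ and $F_2$ of $F$, of large transcendence degree and
algebraically independent over $F$ in a common field. Then $F_1\cap F_2=F$.
Choose $K$-embeddings $\iota:K(D_i)\to F_1$ and $\iota':K(D_j)\to F_2$ with
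$\iota(p)=\iota'(s)=\tau$, and put
\[
Y_1=\iota(S_i\setminus\{p\})\cap F,\qquad
Y_2=\iota'(S_j\setminus\{s\})\cap F .
\]
Every $\rho\in\mathrm{Gal}(F/K(\tau))$ extends to an automorphism of $F_2$.
Applying \eqref{collide} to $\iota$ and $\rho\iota'$ gives
$Y_1\cap\rho Y_2\ne\emptyset$.

Work in a finite Galois extension of $K(\tau)$ that contains $Y_1\cup Y_2$.
Let $\eta_1\in Y_1$ and $\eta_2\in Y_2$. The proportion of $\rho$ with
$\rho\eta_2=\eta_1$ is $1/[K(\tau,\eta_2):K(\tau)]$ if the two elements are
conjugate, and zero otherwise. These proportions add up to at least $1$, and
there are fewer than $m^2$ pairs. So some
$\eta_1=\iota(\tilde p)$ and $\eta_2=\iota'(\tilde s)$ are conjugate, of
degree at most $m^2$ over $K(\tau)$.

We have $\tilde s\notin K$, since otherwise $\tilde p=\tilde s$, whereas $S_i$
and $S_j$ are disjoint. Thus $\tilde s\in C\setminus\{s\}$. The irreducible
curve over $K$ with generic point $(s,\tilde s)$ contains $(p,\tilde p)$. It
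is neither a fiber nor the diagonal, and by \eqref{degrees} its bidegree is at
most $(m^2,m^2)$. There are fewer than $m$ choices for $\tilde s$. So one of
these curves serves for at least $100m^4$ indices $i$.
\end{proof}

\subsection{Construction of the function $U$}

Let $(t_1,t_2)$ be the coordinates on $\PP^1\times\PP^1$. For each of the
indices in Proposition \ref{twins}, choose one pair $(p_1,p_2)\in\Gamma$, and
call these the \emph{marked pairs}. Degrees of functions on $\Gamma$ are taken
on its normalization.

\begin{lem}\label{minor}
There are good indices $i_1,i_2$ and elements $w_1\in W_{i_1}$,
$w_2\in W_{i_2}$ such that
\[
\Delta=N_{w_1}(t_1)N_{w_2}(t_2)-N_{w_2}(t_1)N_{w_1}(t_2)
\]
is not identically zero on $\Gamma$.
\end{lem}

\begin{proof}
Suppose not. Choose a marked pair $(p_1,p_2)$ in some $S_i$, with $i\ne\ell$,
such that $N_v(p_1)N_v(p_2)\ne0$. Put
\[
\phi=N_v/N_{\p/\p y_i},\qquad \psi=N_{\p/\p x_i}/N_{\p/\p y_i}.
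\]
Then $\phi(t_1)=\phi(t_2)$ and $\psi(t_1)=\psi(t_2)$ on $\Gamma$. By Lemma
\ref{basic}(c), $\phi$ has a simple zero at $p_1$ and at $p_2$, and $\psi$ is
regular there. So $\psi$ is a power series in $\phi$ at each of the two
points. Restricting to a branch of $\Gamma$ through $(p_1,p_2)$ shows that the
two power series are equal.

Write the branches of the plane curve at $p_1$ and $p_2$ as $y=y^{(1)}(\xi)$
and $y=y^{(2)}(\xi)$, where $\xi=x-x_i$. They are distinct because $f$ is
birational. Thus $y^{(1)}-y^{(2)}=c\,\xi^e+O(\xi^{e+1})$ with $c\ne0$ and
$e\ge1$. On the branch $y^{(b)}$ the chain rule gives
\[
N_w=hx'\cdot\Big(\p_wy^{(b)}-(\p_wx_i)\frac{dy^{(b)}}{d\xi}\Big),
\]
where $\p_w$ acts on the coefficients of the series $y^{(b)}$.

For $w=v$ and for $w=\p/\p y_i$, the expressions in parentheses on the two
branches agree modulo $\xi^e$. For $w=\p/\p y_i$ they have constant term $1$.
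For $w=\p/\p x_i$ they differ by $-ec\,\xi^{e-1}$ modulo $\xi^e$. So the two
expansions of $\phi$ in $\xi$ agree modulo $\xi^e$, and the two expansions of
$\psi$ do not. This is impossible, as $\psi$ is the same power series in
$\phi$ on both branches.
\end{proof}

\begin{proof}[Proof of Proposition \ref{interp}]
Let $Q(t_1,t_2)$ be the equation of $\Gamma$, with partial derivatives $Q_1$
and $Q_2$. Neither of them vanishes identically on $\Gamma$. For good $j$ and
$w\in W_j$, put
\[
L_w=\p_wQ+Q_1T_w(t_1)+Q_2T_w(t_2).
\]
Let $(p_1,p_2)$ be a marked pair outside $S_j$. Differentiating
$Q(p_1,p_2)=0$ and using \eqref{move} gives
\begin{equation}\label{third}
L_w+u_{p_1}Q_1N_w(t_1)+u_{p_2}Q_2N_w(t_2)=0\qquad\text{at }(p_1,p_2).
\end{equation}
By Lemma \ref{minor}, there are unique $U_1,U_2\in\KK(\Gamma)$ such that
\[
\Theta_w:=L_w+U_1Q_1N_w(t_1)+U_2Q_2N_w(t_2)
\]
vanishes on $\Gamma$ for $w=w_1$ and for $w=w_2$.

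We bound the degrees on $\Gamma$. The functions $t_b$, $N_w(t_b)$ and
$T_w(t_b)$ have degrees at most $m^2$, $m^3$ and $3m^3$. Each of $Q_1$, $Q_2$
and $\p_wQ$ has degree at most $2m^4$. Hence, using Cramer's rule for $U_b$,
\[
\deg L_w\le12m^4,\quad \deg\Delta\le4m^3,\quad \deg U_b\le32m^4,\quad
\deg\Theta_w\le82m^4 .
\]

Consider a marked pair outside $S_j$, $S_{i_1}$ and $S_{i_2}$ at which
$Q_1Q_2\Delta\ne0$. Equation \eqref{third} for $w_1$ and $w_2$ shows that
$(U_1,U_2)=(u_{p_1},u_{p_2})$ there. Then \eqref{third} for $w$ shows that
$\Theta_w$ vanishes there. There are at least $100m^4-3-8m^4>82m^4$ such
pairs. Therefore
\begin{equation}\label{theta}
\Theta_w=0\ \text{ on }\Gamma\qquad\text{for all } j\in\GG,\ w\in W_j .
\end{equation}

Call a point of $\Gamma$ \emph{special} if $Q_1Q_2\Delta=0$ there, or
$t_1=t_2$, or one of $t_1,t_2$ lies in
$\{\infty\}\cup Z\cup S_{i_1}\cup S_{i_2}$. There are at most
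$8m^4+2m^2+6m^3\le16m^4$ special points. At any other point $(p,s)$, the
functions $U_1$ and $U_2$ are regular, and both $t_1-p$ and $t_2-s$ are local
parameters on $\Gamma$.

Let $(p,s)\in\Gamma$ be a point that is not special, with $p\in S_j$ and $j$
good. We claim that $U_1(p,s)=u_p$. To see this, take the polar part of
\eqref{theta} at $(p,s)$ for $w\in W_j$, and use \eqref{own}. If
$s\notin S_j$, we get
\[
(U_1(p,s)-u_p)\,\nu_p(w)=0,
\]
and the claim follows. If $s\in S_j$, we get
\[
b_1(U_1(p,s)-u_p)\,\nu_p(w)+b_2(U_2(p,s)-u_s)\,\nu_s(w)=0,
\]
with nonzero constants $b_1,b_2$ independent of $w$. It is enough to show that
$\nu_p$ and $\nu_s$ are linearly independent. If they are not, then
$f(p)=f(s)$, a point $P\in E_j$. The vectors $\p_{w_1}P$ and $\p_{w_2}P$ are
both tangent to $E_j$, hence linearly dependent. Lemma \ref{basic}(b) then
gives $\Delta(p,s)=0$, which was excluded. This proves the claim.

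Let $U$ be the trace of $U_1$ from $\KK(\Gamma)$ to $\KK(t_1)$, divided by the
degree of the extension. Then $\deg U\le\deg U_1\le32m^4$. By the claim,
$U(p)=u_p$ for every point $p$ of a good $S_j$ that has no special point above
it.
\end{proof}

\subsection{Passing to the large multiplicities}

\begin{proof}[Proof of Theorem \ref{indep}]
For any $j$ and any $w\in W_j$, put $G_w=T_w+UN_w$. Its poles are bounded by
$S_j+B'$, where $B'$ is the sum of $Z+2\infty$ and the polar divisor of $U$.
We have $\deg B'\le34m^4$.

Let $\EE$ be the set of points of $\bigcup S_j$ that are not simple, or are
zeros of $N_v$, or are poles of $U$, or lie in $S_\ell$. Outside $S_\ell$, a
point of multiplicity $e$ of one of the first two kinds is a zero of $N_v$ of
order at least $e/2$, by Lemma \ref{basic}(d). So the total multiplicity of
$\EE$ in $\sum S_j$ is at most $2m+32m^4+m\le35m^4$.

Call a point $p\in\bigcup S_j$ \emph{matched} if $p\notin\EE$ and $u_p=U(p)$.
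By \eqref{move},
\begin{equation}\label{matched}
\p_wp=G_w(p)\qquad\text{if $p$ is matched, } w\in W_j\text{ and }p\notin S_j .
\end{equation}

We claim that if more than $2a_j+104m^4$ matched points lie outside $S_j$,
then every point of $S_j\setminus\EE$ is matched. We may assume $j\ne\ell$.
Take $w=\p/\p y_j$ and consider
\[
\Lambda=\p_vG_w-\p_wG_v+G_vG_w'-G_wG_v' .
\]
Its poles are bounded by $2S_j+2S_\ell+3B'$, so $\deg\Lambda\le2a_j+104m^4$.
At a matched point $p\notin S_j$, equation \eqref{matched} gives
\[
\Lambda(p)=\p_v\p_wp-\p_w\p_vp=0 .
\]
Hence $\Lambda=0$.

Now let $p\in S_j\setminus\EE$. By \eqref{own}, $G_w$ has at most a simple
pole at $p$, with residue $(U(p)-u_p)\Res_pN_w$. By \eqref{move}, the
coefficient of $(t-p)^{-2}$ in $\Lambda$ is
\[
(\Res_pG_w)\,\big(\p_vp-G_v(p)\big)=-(U(p)-u_p)^2\,N_v(p)\,\Res_pN_w .
\]
The last two factors are nonzero. So $U(p)=u_p$, and the claim is proved.

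By Proposition \ref{interp}, there are at least $9000m^5-51m^4$ matched
points. The claim therefore applies to every $j\le k$. Suppose next that
$j\geq k$, and that all points of $S_1,\dots,S_j$ outside $\EE$ are matched.
There are at least $\sigma_j-35m^4$ of these points. If
$\sigma_j\le2d+140m^4$, condition (ii) shows that the claim applies to $j+1$.
By induction we reach an index $j$ with $\sigma_j>2d+140m^4$. Thus there are
more than $2d+105m^4$ matched points.

Finally, consider the rational section $V_v+G_vf'$ of $f^*T\PP^2$. It is
nonzero, because $N_v\neq0$. It has at most $\deg G_v\le35m^4$ poles. If
$p\in S_i$ is matched, then $i\ne\ell$. Differentiating $x(p)=x_i$ and
$y(p)=y_i$ and using \eqref{matched} shows that the section vanishes at $p$.
It therefore spans a line subbundle of $f^*T\PP^2$ of degree greater than
$2d$.

The bundle $f^*T\PP^2$ has degree $3d$, and by the Euler sequence it is a
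quotient of $\OO(d)^{\oplus3}$. So its quotient line bundles have degree at
least $d$, and its line subbundles have degree at most $2d$. This
contradiction proves the theorem.
\end{proof}

\section{From independence to the count of curves}

We use the following results of \cite{GP}: Proposition 3.2, Corollary 4.4 and
Lemma 4.5, in the numbering of the arXiv version. Let $\sum a_i=3d-1$, and let
the blown up points be general. Then the space of genus zero stable maps of
class $\beta$ is a finite scheme. Each of its points is a map from $\PP^1$
that is birational onto its image, and $\GW_\beta$ is the length of the
scheme.

\begin{thm}\label{nodal}
Let $f:\PP^1\to X$ be as in Section \ref{sec_main}. Then $f$ is an immersion,
and the curve $f(\PP^1)\cup E_1\cup\dots\cup E_r$ has only ordinary nodes.
\end{thm}

\begin{proof}
For a point $P\in f(\PP^1)\setminus\{f(\infty)\}$, let $\Pi$ be the tangent
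line to $E_j$ at $P$ if $P\in E_j$, and let $\Pi=T_PX$ if $P$ lies on no
$E_j$. Each $c\in f^{-1}(P)$ defines the linear form
$\theta(f'(c),\cdot\,)$ on $\Pi$.

Suppose the theorem fails at $P$. Then one of the following occurs.
\begin{itemize}
\item The map $f$ is ramified at a preimage of $P$, or a branch at $P$ is
tangent to some $E_j$. The corresponding form is zero.
\item Two branches meet at a point of some $E_j$, or two branches are tangent.
The two forms are linearly dependent.
\item Three branches pass through $P$. The three forms are linearly dependent.
\end{itemize}
In each case we get distinct points $c_1,\dots,c_b\in f^{-1}(P)$, with
$1\le b\le3$, and nonzero scalars $\lambda_\alpha$, such that
$\sum\lambda_\alpha\theta(f'(c_\alpha),\cdot\,)$ vanishes on $\Pi$.

If $S_i$ contains no $c_\alpha$ and $w\in W_i$, then $\p_wP\in\Pi$. Lemma
\ref{basic}(b) gives $\sum\lambda_\alpha N_w(c_\alpha)=0$. This contradicts
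Theorem \ref{indep}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Consider the relative space of stable maps of class $\beta$ over the
configuration space of $r$ points. The maps that violate the conclusion of
Theorem \ref{nodal} form a constructible set. This set misses the generic
fiber, so it misses the fiber over a general configuration.

An immersion of class $\beta$ has normal bundle $\OO(-1)$. It is therefore a
reduced point of the space of stable maps, and $\GW_\beta$ is the number of
these maps. Blowing down identifies them with the irreducible rational plane
curves of degree $d$ with multiplicity $a_i$ at $q_i$. Theorem \ref{nodal}
gives the statement about singularities.
\end{proof}

\section{Examples and the range of the theorem}

\subsection{Bounded multiplicities}

\begin{proof}[Proof of Corollary \ref{cor}(a)]
Take $k=r$. Then $k\ge(3d-1)/\mu\ge10^4\mu^5$, and condition (ii) is empty.
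\end{proof}

Here are classes to which the theorem applies and for which the count is not
zero. For $\mu\ge3$ and $e\ge4$, consider
\[
\beta=(\mu e+1;\ \underbrace{\mu,\dots,\mu}_{3e-2},\ \mu+1,\ \mu+1).
\]
No multiplicity is below three, and no quadratic transformation centered at
three of the points lowers the degree. The Main Theorem applies once
$3e-2\ge10^4\mu^5$.

To see that $\GW_\beta>0$, take general lines $\ell_1,\dots,\ell_e$ and blow
up three general points on each. Let $\ell_0$ join one of the points on
$\ell_1$ to one of the points on $\ell_2$. Form a chain of rational curves
that maps to $\ell_0$, followed by the sequence
$\ell_e,\ell_{e-1},\dots,\ell_1$ repeated $\mu$ times. This is an unramified
stable map of class $\beta$. Its normal bundle has degrees $0,\dots,0,-1$
along the chain, and so has no cohomology. The map therefore deforms to all
nearby blow-ups.

\subsection{Typical classes}

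\begin{proof}[Proof of Corollary \ref{cor}(b)]
Put $N=3d-1$, and let $p_\mu(N)$ be the number of partitions of $N$ into parts
at least $\mu$. It is known \cite{DN} that, for a constant $c_\mu>0$,
\begin{equation}\label{hr}
p_\mu(N)\sim c_\mu N^{-(\mu+1)/2}e^{\pi\sqrt{2N/3}} .
\end{equation}
Let $k=\lceil N^{0.45}\rceil$. The number of these partitions with at least
$k$ parts equal to $\mu$ is $p_\mu(N-\mu k)$. By \eqref{hr}, this is
asymptotic to $p_\mu(N)$.

Put $z=e^{-\pi/\sqrt{6N}}$. Form a random partition in which the numbers
$n_i$ of parts equal to $i$ are independent, with
$\Pr(n_i=j)=(1-z^i)z^{ij}$. We have
$z^{-N}\prod_i(1-z^i)^{-1}\le e^{\pi\sqrt{2N/3}}$. So the number of partitions
of $N$ with a given property is at most $e^{\pi\sqrt{2N/3}}$ times the
probability of that property. Consider two events:
\begin{itemize}
\item fewer than $N^{0.3}$ parts lie in $[N^{0.4},2N^{0.4}]$;
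\item some part is at least $N^{0.6}$.
\end{itemize}
For large $N$, each size in the interval occurs with probability at least
$1/2$, independently of the others. The second event has probability at most
$z^{N^{0.6}}/(1-z)$. Both probabilities thus decay faster than any power of
$N$. By \eqref{hr}, each event accounts for $o(p_\mu(N))$ partitions.

Take a partition with at least $k$ parts equal to $\mu$ for which neither
event occurs, and let $N$ be large. Condition (i) holds with $m=\mu$. Let
$k\le j<r$. If $a_{j+1}\le2N^{0.4}$, then $3a_{j+1}\le N^{0.45}\le\sigma_j$.
Otherwise $\sigma_j\ge N^{0.7}\ge3a_{j+1}$. Hence (ii) holds too.
\end{proof}

\subsection{What remains open}

Condition (i) excludes small classes such as $(11;5,3^9)$. It also excludes,
for fixed $r$, all classes whose multiplicities are large.

Condition (ii) cannot be removed without answering Question \ref{qu_enum}
completely. Take any class $(d;a_1,\dots,a_r)$ with $1\le a_i\le d$ and
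$\sum a_i=3d-1$. Apply a de Jonqui\`eres transformation of degree $b+1$ whose
base points are new general points. The class becomes
\[
(d(b+1);\ a_1,\dots,a_r,\ \underbrace{d,\dots,d}_{2b},\ db),
\]
and the curves and their weights are unchanged. For large $b$, condition (i)
holds with $k=r+2b$ and $m=d$. Moreover $\sigma_k-2a_{k+1}=3d-1>0$. So this
class fails (ii) only because of the term $140m^4$.

\end{document}
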